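\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\epsilon{\varepsilon}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}

\begin{document}

\title[Entire Minimal Graphs under Positive Curvature]
{Growth and Solution Spaces of the Minimal Surface Equation on Positively Curved Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entire solutions of the minimal surface equation on complete manifolds
which have positive sectional curvature and are arbitrarily close to $\R^n$ in the bi-Lipschitz sense.
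For any $n\ge4$ and any rate of growth, we construct such a manifold, with quadratic curvature decay,
on which an entire solution exceeds this rate. Thus, the polynomial growth conjecture
of Bombieri and Giusti does not extend to nonnegative curvature.
For any $n\ge7$, we construct such a manifold on which the entire solutions of growth order
at most $1+\epsilon$ form a space of infinite topological dimension, and their limits along
infinitely many curves can be prescribed. Thus, the finite dimensionality theorem of Colding and Minicozzi
has no analogue for minimal graphs at any order larger than one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

Any attempt to classify the entire solutions of a geometric equation meets two questions.
One is how fast a solution can grow, and the other is how many parameters are needed to describe the solutions.
In this paper, we study these questions for the minimal surface equation on manifolds of nonnegative curvature.

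We first recall the Euclidean theory. Entire minimal graphs over $\R^n$ are hyperplanes for $n\le7$,
by the work of Bernstein, De Giorgi, Almgren, and Simons; the survey \cite{Mooney} gives the history.
Bombieri, De Giorgi, and Giusti \cite{BDG} found nonlinear entire solutions for $n\ge8$,
and Bombieri, De Giorgi, and Miranda \cite{BDM} showed that such solutions must grow faster than linearly.
Solutions near infinity whose gradients tend to zero are now completely understood.
Han and Hung \cite{HanHung} parametrized them by harmonic functions, which serve as free data at infinity.

Much less is known if the gradient is unbounded. Two basic questions are the following.
\begin{itemize}
\item[(Q1)] Does every entire solution have polynomial growth?
\item[(Q2)] Do the entire solutions of a fixed polynomial growth form a finite dimensional space?
\end{itemize}
An affirmative answer to (Q1) is known as the conjecture of Bombieri and Giusti \cite{BG}.
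Simon \cite{Simon} proved it under nondegeneracy assumptions on the tangent cylinder at infinity.
In the direction of (Q2), Wang \cite{Wang} recently proved that the example in \cite{BDG} is,
up to similarities, the only entire graph with its tangent cylinder.
To our knowledge, both questions are open in $\R^n$ for large $n$.

We next consider a complete Riemannian manifold $(M,g)$ and the equation
\begin{equation}\label{eq-MSE}
\operatorname{div}_g\Big(\frac{\nabla_gu}{\sqrt{1+|\nabla_gu|_g^2}}\Big)=0,
\end{equation}
which asserts that the graph of $u$ is minimal in $M\times\R$.
A large part of the Euclidean theory is known to depend only on the sign of the curvature.
Positive entire solutions are constant if the Ricci curvature is nonnegative.
This is due to Rosenberg, Schulze, and Spruck \cite{RSS} under an additional lower bound on the sectional curvature,
and to Colombo, Magliaro, Mari, and Rigoli \cite{CMMR} and Ding \cite{Ding1} in general.
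Colombo, Gama, Mari, and Rigoli \cite{CGMR} proved that a manifold of nonnegative sectional curvature
splits off a line if it carries a nonconstant entire solution of linear growth.
Ding, Jost, and Xin \cite{DJX} studied manifolds with nonnegative Ricci curvature,
Euclidean volume growth, and quadratic curvature decay. They proved Liouville theorems
and constructed nonconstant entire solutions on some of these manifolds.
Under the first two conditions, Ding \cite{Ding2} established the Sobolev and Poincar\'e inequalities
on minimal graphs and the gradient estimates of \cite{BDM} and \cite{BG}.
For harmonic functions, (Q2) is a conjecture of Yau, which Colding and Minicozzi \cite{CM} proved
for all manifolds of nonnegative Ricci curvature.

We will show that (Q1) and (Q2) both have negative answers in this setting,
even if the sectional curvature is positive and the manifold is almost Euclidean.
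We call a smooth metric $g$ on $\R^n$ {\it $\epsilon$-Euclidean} if its pullback by some diffeomorphism
lies between $(1+\epsilon)^{-1}dx^2$ and $(1+\epsilon)dx^2$.
Such a metric is complete and has Euclidean volume growth.
We denote by $|x|_g$ the distance from $x$ to the origin and by $\sec_g$ the sectional curvature.
Our first result concerns (Q1).

\begin{theorem}\label{thrm-growth}
Let $n\ge4$, $\epsilon>0$, and $\Phi:(0,\infty)\to\R$ be an arbitrary function.
Then, there exist an $\epsilon$-Euclidean metric $g$ on $\R^n$ with
$$0<\sec_g\le C(1+|x|_g)^{-2},$$
for some constant $C$, and an entire solution $u$ of \eqref{eq-MSE} with $u(0)=0$, such that
$$\sup_{|x|_g\le\varrho_j}u\ge\Phi(\varrho_j)\quad\text{for a sequence }\varrho_j\to\infty.$$
\end{theorem}

In particular, no growth bound of any kind holds for all manifolds in the class studied in \cite{DJX}.

Our second result concerns (Q2). The solutions do not form a vector space.
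We equip them with the topology of locally uniform convergence and use the topological dimension.

\begin{theorem}\label{thrm-dimension}
Let $n\ge7$ and $\epsilon>0$. Then, there exist an $\epsilon$-Euclidean metric $g$ on $\R^n$,
a compact set $\cK$ of entire solutions of \eqref{eq-MSE}, and a constant $C$, such that
$$0<\sec_g\le C(1+|x|_g)^{-2+\epsilon},\qquad
|u(x)|\le C(1+|x|_g)^{1+\epsilon}\quad\text{for any }u\in\cK,$$
and the following assertions hold.

$\mathrm{(i)}$ There are curves $\gamma_1,\gamma_2,\cdots$ tending to infinity such that,
for any sequence $\{a_j\}_{j\ge1}$ in $[1/2,1]$, some $u\in\cK$ satisfies
$$\lim_{\ell\to\infty}u(\gamma_j(\ell))=a_j\quad\text{for every }j\ge1.$$

$\mathrm{(ii)}$ The set $\cK$ has infinite topological dimension.
\end{theorem}

The order $1+\epsilon$ cannot be replaced by $1$, since entire solutions of linear growth are constant
if $\sec_g>0$, by \cite{CGMR}. Entire minimal graphs minimize area. Hence, Theorem \ref{thrm-dimension}
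also yields an infinite dimensional family of complete area-minimizing hypersurfaces
in an almost Euclidean $8$-manifold of nonnegative sectional curvature.

We do not settle (Q1) or (Q2) for the Euclidean metric.
Our results show that the estimates in \cite{Ding2}, which hold in all our examples, cannot settle them alone.
We also do not know whether Theorem \ref{thrm-dimension} holds for $4\le n\le6$,
or with quadratic curvature decay.

We now outline the constructions. Write $x=(y,z)\in\R^{n-1}\times\R$.
Our solutions are odd in $z$ and very steep along the hyperplane $\{z=0\}$.
We therefore compare their graphs with hypersurfaces $z=f(y,t)$, where $t$ is the vertical variable.
These are governed by the Jacobi operator of the hyperplane.
The main observation is that we can add to this operator an essentially arbitrary potential $q\ge0$
by bending the metric in a thin layer around the hyperplane.
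The bending creates positive curvature of size $q$, while its other effects are small
and are absorbed by a slightly conical background.
For Theorem \ref{thrm-growth}, we choose $q$ so that the hyperplane is unstable
on a very sparse sequence of annuli. Each annulus pushes the level sets of $u$ a finite distance outward.
Together they make $u$ entire, but $u$ has to climb very high before the next annulus takes effect.
For Theorem \ref{thrm-dimension}, we choose $q$ so that a positive Jacobi field concentrates,
in the $L^2$ sense, in thin tubes around infinitely many lines.
The tubes then decouple at infinity, and each of them carries one free parameter.

The construction of entire solutions by barriers and exhaustion goes back to \cite{BDG}
and was also used in \cite{Simon, DJX}. The idea of fitting the equation to the desired solutions
appears, for anisotropic integrands, in the work of Mooney and Yang \cite{MY}.

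In Section \ref{sec-metrics}, we construct the metrics.
In Section \ref{sec-barriers}, we introduce barriers and prove a comparison principle.
In Section \ref{sec-growth}, we prove Theorem \ref{thrm-growth}.
In Section \ref{sec-linear}, we study the linear equation behind Theorem \ref{thrm-dimension},
and we prove that theorem in Section \ref{sec-dimension}.

\section{Construction of Metrics}\label{sec-metrics}

In this section, we associate a metric of positive curvature with a given potential.

Let $n\ge4$ and $m=n-1$, and write $x=(y,z)\in\R^m\times\R$.
We denote by $D$ the Euclidean derivative in $x$, by $\nabla$ and $\Delta$ the Euclidean gradient
and Laplacian in $y$, and by $B_R$ the Euclidean ball in $\R^n$.
There are two parameters. The constant $\alpha\in(0,1/20)$ is small, depending on $n$ and $\epsilon$,
and the constant $L\ge1$ is large, depending on $n$ and $\alpha$.
We will impose finitely many such conditions on them without further comment.
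Unless stated otherwise, $C$ is a positive constant depending only on $n$. Set
$$\delta=\frac\alpha8,\quad\kappa=\frac{\alpha}{100n},\quad
r=(L^2+|y|^2)^{1/2},\quad\omega=(L^2+|x|^2)^{1/2},\quad\sigma=r^{1-\kappa}.$$
Since $r\ge L$, any fixed negative power of $r$ is uniformly small.

We begin with the background metric. Define
$$a(x)=\frac{1-(L/\omega)^\delta}{|x|^2}=\frac\delta2\int_0^1L^\delta(L^2+s|x|^2)^{-1-\delta/2}ds.$$
Then, $a$ is smooth. With $v=L^2/\omega^2$, we have $\omega^2a=(1-v^{\delta/2})/(1-v)$.
This identity and a differentiation of the integral yield
\begin{equation}\label{eq-a}
\frac{\delta}{2\omega^2}\le a\le\frac1{\omega^2},\qquad|D^ia|\le C\omega^{-2-i}\quad\text{for }i=1,2.
\end{equation}
Let $V_0$ be the radial function given by
$$DV_0=-\alpha^2a(x)x,\qquad V_0(0)=0.$$
Then, $\omega^{-\alpha^2}\le e^{V_0}\le1$.

Next, let $\tau=r^\beta$ for some $\beta\in(0,1-\alpha/2]$, and let $q\in C^\infty(\R^m)$ satisfy
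\begin{equation}\label{eq-q}
q\ge0,\qquad|\nabla^iq|\le C_0\sigma^{-2-i}\quad\text{for }i=0,1,2,
\end{equation}
where $C_0$ depends only on $n$. The function $\tau$ is the thickness of the layer.
Fix a smooth odd function $\chi$ on $\R$, with $0\le\chi'\le1$, $\chi'=1$ on $[-1,1]$,
and $\chi'=0$ outside $[-2,2]$. Fix also a smooth even function $\zeta$, with $0\le\zeta\le1$,
$\zeta=1$ on $[-1/2,1/2]$, and $\zeta=0$ outside $[-1,1]$. Define
$$G(y,z)=q\tau\chi(z/\tau)\zeta(z/r),\qquad P(y,z)=\frac1m\int_z^\infty G(y,z')dz'.$$
Since $G$ is odd in $z$, $P$ is even in $z$, and both functions vanish for $|z|\ge r$. Moreover,
\begin{equation}\label{eq-G}
0\le G\le q\min\{z,2\tau\}\quad\text{for }z\ge0,\qquad G=qz\quad\text{for }0\le z\le\tau.
\end{equation}
The metric associated with $q$ and $\beta$ is
\begin{equation}\label{eq-metric}
g=e^{2V}dx^2,\qquad V=V_0+P.
\end{equation}

\begin{prop}\label{prop-metric}
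The metric \eqref{eq-metric} is $\epsilon$-Euclidean and satisfies
\begin{equation}\label{eq-curvature}
0<\sec_g\le\frac{C(1+r^2q)}{(1+|x|_g)^2},\qquad\frac12|x|\omega^{-\alpha^2}\le|x|_g\le2|x|.
\end{equation}
Moreover, $V_z\le0$ for $z\ge0$, and
\begin{equation}\label{eq-V}
\frac12\omega^{-2\alpha^2}\le e^{2V}\le\frac32,\qquad|DV|\le\frac{2\alpha^2}{\omega},\qquad|DP|\le r^{-1-\alpha/4}.
\end{equation}
\end{prop}

\begin{proof}
Set $q_1=q\chi'(z/\tau)\zeta(z/r)\ge0$. By \eqref{eq-q}, we have
$|\nabla^iG|\le C\tau\sigma^{-2-i}$ for $i=0,1,2$, and $|G_z-q_1|\le C\tau\sigma^{-3}$.
The integral defining $P$ extends over an interval of length at most $2r$. Hence,
\begin{equation}\label{eq-P}
|P|+r|DP|+r^2\Big|D^2P+\frac{q_1}m\,dz\otimes dz\Big|\le Cr^{-\alpha/2+4\kappa}\le r^{-\alpha/4}.
\end{equation}
Since $\omega\le2r$ on the support of $P$, we get \eqref{eq-V}.
The sign of $V_z$ follows from $V_z=-\alpha^2az-G/m$.

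In geodesic polar coordinates, $e^{2V_0}dx^2=d\varrho^2+\lambda(\varrho)^2g_{\mathbb S^{n-1}}$, where
$$\lambda=|x|e^{V_0},\qquad\lambda'(\varrho)=1-\alpha^2a|x|^2\in[1-\alpha^2,1].$$
Hence, $(1-\alpha^2)\varrho\le\lambda\le\varrho$. Since $P$ is uniformly small, $g$ is $\epsilon$-Euclidean,
and $|x|_g$ lies between $\frac12|x|e^{V_0}$ and $2|x|e^{V_0}$.
This yields the second estimate in \eqref{eq-curvature}.

For a plane with a Euclidean orthonormal basis $e_1,e_2$, we have
$$e^{2V}\sec_g=S[V],\qquad S[V]=-V_{11}-V_{22}-|DV|^2+V_1^2+V_2^2.$$
If the plane contains $x$, then $S[V_0]=\alpha^2\delta L^\delta\omega^{-2-\delta}$.
If it is orthogonal to $x$, then $S[V_0]=\alpha^2a(2-\alpha^2a|x|^2)\ge\alpha^2a$.
For any other plane, $S[V_0]$ is a convex combination of these two values. Hence,
$$\frac12\alpha^2\delta\omega^{-2-\delta}\le S[V_0]\le C\omega^{-2}.$$
On the support of $P$, \eqref{eq-P} implies
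$$-Cr^{-2-\alpha/4}\le S[V]-S[V_0]\le q+Cr^{-2-\alpha/4}.$$
Since $\delta<\alpha/4$, we conclude $0<S[V]\le C(1+r^2q)\omega^{-2}$ in $\R^n$.
The first estimate in \eqref{eq-curvature} now follows from $1+|x|_g\le C\omega e^V$.
\end{proof}

\section{Barriers}\label{sec-barriers}

In this section, $g$ is a metric of the form \eqref{eq-metric}.

We need two known results on \eqref{eq-MSE} in a complete manifold of nonnegative Ricci curvature;
see \cite{Spruck}, and also \cite{AS, RSS}.
First, on a smooth bounded domain whose boundary has positive mean curvature,
the Dirichlet problem with smooth boundary values has a unique solution,
smooth in the interior and continuous up to the boundary.
Second, a bound for a solution in a domain implies a bound for its gradient on compact subsets.
By elliptic regularity, a locally uniformly bounded sequence of solutions then has a subsequence
converging locally smoothly to a solution.

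By \eqref{eq-V}, the principal curvatures $e^{-V}(R^{-1}+\partial_RV)$ of $\partial B_R$ are positive.
Hence, the Dirichlet problem is solvable in every $B_R$.
We call a function {\it admissible} if it is odd in $z$ and nonnegative for $z\ge0$.
By the uniqueness and the maximum principle, admissible boundary values yield admissible solutions.

Consider a hypersurface $z=f(y,t)$ in $(\R^n\times\R,g+dt^2)$. Its area element is $e^{mV}Q\,dydt$, where
$$Q=(1+|\nabla f|^2+e^{2V}f_t^2)^{1/2}.$$
Here and below, $V$, $P$, $G$, $a$, $\omega$, and their derivatives are evaluated at $(y,f(y,t))$.
Set $\theta=(1+|\nabla f|^2)/Q^2\in(0,1]$.
The Euler--Lagrange equation, multiplied by $e^{-mV}Q$, is the elliptic equation $\cH f=0$, where
\begin{equation}\label{eq-H}
\cH f=\Delta f+\theta e^{2V}f_{tt}+(m-1+\theta)\big(\langle\nabla V,\nabla f\rangle-V_z\big)-\cN f,
\end{equation}
and
$$\cN f=Q^{-2}\big[\nabla^2f(\nabla f,\nabla f)+2e^{2V}f_t\langle\nabla f,\nabla f_t\rangle\big].$$
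We will repeatedly use
\begin{align}
|\cN f|&\le|\nabla^2f||\nabla f|^2+3|f_t||\nabla f||\nabla f_t|,\label{eq-N}\\
\langle\nabla V,\nabla f\rangle-V_z&=\frac Gm-\alpha^2a\big(\langle y,\nabla f\rangle-f\big)
+\langle\nabla P,\nabla f\rangle.\label{eq-drift}
\end{align}

\begin{definition}\label{def-barriers}
Let $f\ge0$ be a continuous function on $\R^m\times[0,\infty)$ with $f(\cdot,0)=0$.

(i) We call $f$ an {\it upper barrier} if $f>0$ for $t>0$, $f\to\infty$ as $t\to\infty$
locally uniformly in $y$, and, at each point with $t>0$, $f$ is locally touched from above
by a $C^2$-function $f_0$ with $\cH f_0<0$ at that point.

(ii) We call $f$ a {\it lower barrier} if $f$ is $C^2$ and $\cH f>0$ in the set $\{f>0\}$.
\end{definition}

The words upper and lower refer to the $z$-direction.
An upper barrier bounds $u$ from below, and a lower barrier bounds $u$ from above.

\begin{lemma}\label{lemma-comparison}
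Let $u$ be an admissible solution in $B_R$, continuous on $\overline B_R$,
and $\Omega$ be an open subset of $B_R\cap\{z>0\}$.

$\mathrm{(i)}$ Let $f$ be an upper barrier. If the condition
\begin{equation}\label{eq-U}
u(y,z)\ge t\quad\text{whenever }f(y,t)\le z
\end{equation}
holds for all $(y,z)\in\partial\Omega\cap\{z>0\}$, then it holds for all $(y,z)\in\Omega$.

$\mathrm{(ii)}$ Let $f$ be a lower barrier. If the condition
\begin{equation}\label{eq-L}
u(y,z)\le t\quad\text{whenever }f(y,t)\ge z
\end{equation}
holds for all $(y,z)\in\partial\Omega\cap\{z>0\}$, then it holds for all $(y,z)\in\Omega$.
Here, $\cH f>0$ is needed only for $y$ in the projection of $\Omega$.
\end{lemma}

\begin{proof}
(i) Otherwise, $t-u(y,z)$ has a positive maximum $s$ on the compact set
$$E=\{(y,z,t):(y,z)\in\overline\Omega,\ t\ge0,\ f(y,t)\le z\},$$
at some point $(y_0,z_0,t_0)$. Since $u\ge0$, we have $t_0>0$, and hence $z_0>0$ and $(y_0,z_0)\in\Omega$.
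Also, $f(y_0,t_0)=z_0$, since we could increase $t_0$ otherwise.
Let $f_0$ be as in Definition \ref{def-barriers} at $(y_0,t_0)$. Then, near $(y_0,t_0)$,
\begin{equation}\label{eq-touching}
u(y,f_0(y,t))+s\ge t,
\end{equation}
with equality at $(y_0,t_0)$. A differentiation in $t$ shows $u_z(y_0,z_0)\ne0$.
Since increasing $z_0$ keeps the point in $E$, we get $u_z(y_0,z_0)>0$.
Hence, the minimal hypersurface $t=u+s$ is locally a graph $z=F(y,t)$, with $\cH F=0$.
By \eqref{eq-touching}, $f_0$ touches $F$ from above at $(y_0,t_0)$.
Then, $\cH f_0\ge\cH F=0$ there, which is a contradiction.

(ii) Otherwise, $u(y,z)-t$ has a positive maximum $s$ on the set
$\{(y,z)\in\overline\Omega,\ t\ge0,\ z\le f(y,t)\}$, at some point $(y_0,z_0,t_0)$.
Since $u(y_0,z_0)>0$, we have $z_0>0$. Hence, $t_0>0$ and $(y_0,z_0)\in\Omega$.
By decreasing $t_0$ and $z_0$, we get $f(y_0,t_0)=z_0$ and $u_z(y_0,z_0)>0$ as in (i).
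Now, $t=u-s$ is locally a graph $z=F(y,t)$, and $f$ touches $F$ from below.
This contradicts $\cH f>0$.
\end{proof}

The next result carries an upper bound for $u$ from the side of a cylinder to its interior.

\begin{lemma}\label{lemma-propagation}
There exists a constant $A_0>0$, depending only on $n$, with the following property.
Let $u$ be an admissible solution in $B_{2R}$ and $0<A\le A_0$. If
$$u(y,z)\le z/A\quad\text{for }|y|=R,\ 0\le z\le2AR,$$
then $|u(y,z)|\le R$ for $|y|\le R$ and $|z|\le AR/8$.
\end{lemma}

\begin{proof}
Set $\Omega=\{|y|<R,\ 0<z<R\}$ and
$$f=\frac{At}3\Big(1+\frac{2|y|^2-t^2}{R^2}\Big)_+.$$
Consider a point with $|y|\le R$ and $f>0$. Then, $t\le2R$ and $f\le At\le2AR<R$. Moreover,
$$\Delta f=\frac{4mAt}{3R^2},\qquad f_{tt}=-\frac{2At}{R^2},\qquad
|\nabla f|=\frac{4At|y|}{3R^2},\qquad|\cN f|\le\frac{CA^3t}{R^2}.$$
By $m\ge3$, $V_z\le0$, and \eqref{eq-V}, we obtain
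$$\cH f\ge\frac{At}{R^2}\big(4-3-3m\alpha^2-CA^2\big)>0.$$
If $(y,z)\in\partial\Omega$ and $0<z\le f(y,t)$, then $|y|=R$, $z\le2AR$, and $u\le z/A\le t$.
Hence, \eqref{eq-L} holds in $\Omega$. Since $f(y,R/2)\ge AR/8$, the assertion follows.
\end{proof}

Our upper barriers are built from the function
$$b(y,t)=t\rho^{-\alpha},\qquad\rho=\rho(y,t)=\big(r^2+t^{2/(1+\alpha)}\big)^{1/2}.$$
With $\lambda=t^{1/(1+\alpha)}$, we have, for $t>0$,
$$b=\lambda\Big(\frac\lambda\rho\Big)^\alpha,\qquad
\Delta b=-\frac{\alpha b}{\rho^2}\Big(m-(2+\alpha)\frac{|y|^2}{\rho^2}\Big),\qquad
b_t=\rho^{-\alpha}\Big(1-\frac{\alpha}{1+\alpha}\frac{\lambda^2}{\rho^2}\Big).$$
Note that $b\ge\lambda/2$ if $\lambda\ge r$, and that both factors in $b_t$ decrease in $t$. Therefore,
\begin{equation}\label{eq-b}
\begin{gathered}
b\le\rho\le3\max\{r,b\},\qquad|\nabla b|\le\frac{\alpha b}\rho,\qquad
|\nabla^2b|\le\frac{C\alpha b}{\rho^2},\qquad\Delta b\le-\frac{\alpha b}{2\rho^2},\\
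\frac12\rho^{-\alpha}\le b_t\le1,\qquad|\nabla b_t|\le\frac{C\alpha}\rho,\qquad b_{tt}\le0.
\end{gathered}
\end{equation}
In particular, at any point $(y,z)$ with $z\ge b(y,t)$,
\begin{equation}\label{eq-support}
\omega\ge\rho/3,\qquad\text{and}\qquad G=|\nabla P|=0\quad\text{unless }\rho\le3r.
\end{equation}

\section{Solutions of Fast Growth}\label{sec-growth}

In this section, we take a potential supported on a sparse sequence of annuli.

\begin{proof}[Proof of Theorem \ref{thrm-growth}]
Set $R_1=L$ and choose inductively
$$R_{j+1}\ge\max\{R_j^2,\,|\Phi(2R_j)|^3\}.$$
Fix $\psi_0\in C_c^\infty((1/4,4))$, with $0\le\psi_0\le1$ and $\psi_0=1$ on $[1/2,2]$.
Let $g$ be the metric \eqref{eq-metric} associated with
$$q=\frac K{r^2}\sum_{j=1}^\infty\psi_0\Big(\frac{|y|}{R_j}\Big),\qquad\tau=r^{1/2},$$
where $K$ is a constant depending only on $n$, to be fixed in Step 1.
The terms in the sum have disjoint supports, and \eqref{eq-q} holds.
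Since $r^2q\le K$, Proposition \ref{prop-metric} gives all the assertions on $g$.

{\it Step 1. Every admissible solution in $B_{2R_j}$ satisfies}
\begin{equation}\label{eq-universal}
|u(y,z)|\le R_j\quad\text{for }|y|\le R_j,\ |z|\le R_j^{1/3}/16.
\end{equation}
Write $R=R_j$, $A=R^{-2/3}$, and $\psi=1-4(|y|/R-1)^2$. Define
$$f=AR\sin(\pi t/R)\,\psi^2\quad\text{in }\{0<t<R,\ \psi>0\},$$
and $f=0$ elsewhere. Set $S=AR^{-1}\sin(\pi t/R)$.
In the set $\{f>0\}$, we have $R^2|\nabla\psi|^2=16(1-\psi)$, and hence
$$\Delta f\ge(32-C\psi)S,\qquad|f_{tt}|+|\nabla V||\nabla f|\le C\psi S,\qquad|\cN f|\le CA^2S.$$
These estimates use only \eqref{eq-V}, so that $C$ is independent of $K$.
Next, $R/2\le r\le2R$ and $f\le R^{1/3}\le\tau$ in this set. By \eqref{eq-G},
$$-(m-1+\theta)V_z\ge\frac12G=\frac12qf\ge\frac K8\psi^2S.$$
Therefore,
$$\cH f\ge\Big(32-C\psi+\frac K8\psi^2-CA^2\Big)S.$$
We fix $K$ such that $K\psi^2/8-C\psi\ge-1$ for all $\psi$.
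Since $A\le L^{-2/3}$, $f$ is a lower barrier.

The points $(y,z)$ with $0<z\le f(y,t)$ for some $t$ stay away from $\partial B_{7R/4}$.
By Lemma \ref{lemma-comparison}(ii), \eqref{eq-L} holds in $B_{7R/4}\cap\{z>0\}$.
For $|y|=R$ and $t\le R/2$, we have $f\ge2At$.
Hence, $u\le z/(2A)$ for $|y|=R$ and $0\le z\le AR$.
Lemma \ref{lemma-propagation}, with $A/2$ in place of $A$, yields \eqref{eq-universal}.

{\it Step 2. We construct an upper barrier which increases slowly in $t$.} Set
$$\Lambda(t)=\sum_{j=1}^\infty R_j^{2/3}\big(1-e^{-t/R_j}\big),\qquad f(y,t)=b(y,\Lambda(t)).$$
Then, $\Lambda(0)=0$, $0<\Lambda'\le1$, $\Lambda''<0$, and $\Lambda(t)\to\infty$ as $t\to\infty$.
In this step, $b$ and $\rho$ are evaluated at $(y,\Lambda(t))$.
By \eqref{eq-b}, we have $f_{tt}\le b_t\Lambda''$ and $0<f_t\le1$, and hence $\theta\ge2/5$.
By \eqref{eq-V}, \eqref{eq-N}, \eqref{eq-b}, and \eqref{eq-support},
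$$|\cN f|+\alpha^2a|\langle y,\nabla f\rangle-f|+|\nabla P||\nabla f|\le C\alpha^2b\rho^{-2}.$$
Then, \eqref{eq-H} and \eqref{eq-drift} imply
\begin{equation}\label{eq-slow}
\cH f\le-\frac{\alpha b}{4\rho^2}-\frac1{10}\omega^{-2\alpha^2}\rho^{-\alpha}|\Lambda''|+G.
\end{equation}
Hence, $\cH f<0$ wherever $G=0$. If $G\ne0$, then $R_j/4\le|y|\le4R_j$ for some $j$,
and $r$, $\rho$, and $\omega$ are all comparable to $R_j$. In this case,
$$G\le2q\tau\le CR_j^{-3/2}.$$
If $t\ge R_j$, then $\Lambda\ge R_j^{2/3}/2$, and the first term in the right-hand side of \eqref{eq-slow}
is at most $-C^{-1}\alpha R_j^{-4/3-\alpha}$.
If $t\le R_j$, then $|\Lambda''|\ge R_j^{-4/3}/3$, and the second term is at most
$-C^{-1}R_j^{-4/3-\alpha-2\alpha^2}$.
Since $\alpha+2\alpha^2<1/6$ and $R_j\ge L$, we get $\cH f<0$ in both cases.
Thus, $f$ is an upper barrier.

{\it Step 3. We construct the solution.}
For each $R>0$, the set $\{|y|\le R,\ t>0,\ f(y,t)\le R\}$ is bounded,
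and $t\le M_Rf(y,t)$ on this set for some constant $M_R$.
Let $u_R$ be the solution in $B_R$ with the boundary value $M_Rz$.
Then, \eqref{eq-U} holds on $\partial B_R\cap\{z>0\}$, and hence in $B_R\cap\{z>0\}$.
By \eqref{eq-universal}, the functions $u_R$ converge, along a sequence $R\to\infty$,
to an admissible entire solution $u$, which still satisfies \eqref{eq-U}.
For $t=R_{j+1}^{1/3}$, we have
$$f(0,t)\le\Lambda(t)\le\sum_{i\le j}R_i^{2/3}+t\sum_{i>j}R_i^{-1/3}\le2R_j^{2/3}+2\le R_j.$$
Therefore, $u(0,R_j)\ge R_{j+1}^{1/3}\ge\Phi(2R_j)$.
Since $|(0,R_j)|_g\le2R_j$, the theorem holds with $\varrho_j=2R_j$.
\end{proof}

\section{A Linear Equation}\label{sec-linear}

In this section, we construct the potential for Theorem \ref{thrm-dimension},
together with supersolutions of the corresponding linear equation. From now on, $n\ge7$. Set
$$k=m-1\ge5,\qquad s=k-\frac94,\qquad\eta=\frac\kappa{16}.$$
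We note that $\kappa(s+1)\le\alpha/100$ and $k/2<s<k-2$.
The last two inequalities say that, near infinity in $\R^k$, the power $-s$ of the distance to the origin
is both square integrable and superharmonic. This is where $n\ge7$ is needed.

For $j\ge1$, set $e_j=(\cos(1/j),\sin(1/j),0,\cdots,0)\in\R^m$.
Each line $\R e_j$ makes an angle bounded away from zero with the union of the others.
We introduce a regularized distance to this line by
$$d_j=\big(|y|^2-\langle y,e_j\rangle^2+\sigma^2\big)^{1/2}.$$
Then, $\sigma\le d_j\le2r$ and $|\nabla^id_j|\le Cd_j^{1-i}$ for $i\le4$. By differentiating $d_j^2$, we get
$$|\nabla d_j|^2=1-\frac{\sigma^2}{d_j^2}+O\Big(\frac{d_j}r\Big),\qquad
d_j\Delta d_j=k-|\nabla d_j|^2+O\Big(\frac{d_j}r\Big).$$
Hence, for $|p|,|\mu|\le2n$,
\begin{equation}\label{eq-power}
\Delta(r^pd_j^\mu)=r^pd_j^{\mu-2}\Big[\mu k+\mu(\mu-2)\Big(1-\frac{\sigma^2}{d_j^2}\Big)+O\Big(\frac{d_j}r\Big)\Big],
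\end{equation}
where the implied constant depends only on $n$. Consider the operator
$$\cL f=\Delta f-m\alpha^2a(y,0)\big(\langle y,\nabla f\rangle-f\big).$$
By \eqref{eq-a}, the formula \eqref{eq-power} also holds with $\cL$ in place of $\Delta$.
For $\mu=-s$, the bracket in \eqref{eq-power} is at most $-s/4+Cd_j/r$, and $s/4\ge11/16$.
Either the bracket is at most $-1/2$, or $d_j$ is comparable to $r$. In both cases,
\begin{equation}\label{eq-superharmonic}
\max\big\{\Delta(r^pd_j^{-s}),\,\cL(r^pd_j^{-s})\big\}\le-\frac12r^pd_j^{-s-2}+Cr^{p-s-2}.
\end{equation}

We now define
$$\varphi_0=r^{-\alpha},\qquad\varphi_j=\frac{r^{s-\alpha}d_j^{-s}}{2^jL}\quad\text{for }j\ge1,\qquad
\varphi=\sum_{j=0}^\infty\varphi_j,\qquad q=-\frac{\cL\varphi}\varphi.$$
The series converges locally uniformly together with all its derivatives, and
\begin{equation}\label{eq-phi}
0<\varphi-\varphi_0\le L^{-1}r^{\kappa s}\varphi_0,\qquad
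|\nabla^i\varphi|\le C\varphi\sigma^{-i}\quad\text{for }i\le4.
\end{equation}

\begin{lemma}\label{lemma-q}
The function $q$ satisfies \eqref{eq-q}.
\end{lemma}

\begin{proof}
The bounds on $\nabla^iq$ follow from \eqref{eq-a} and \eqref{eq-phi}. Next,
$$\cL\varphi_0\le\big[-\alpha(m-2-\alpha)+2m\alpha^2\big]r^{-2-\alpha}\le-\alpha r^{-2-\alpha}.$$
By \eqref{eq-superharmonic}, we obtain $\cL\varphi\le(-\alpha+CL^{-1})r^{-2-\alpha}<0$.
\end{proof}

Since $(\cL+q)\varphi=0$, we have the usual ground state identity
\begin{equation}\label{eq-ground}
(\cL+q)(\varphi w)=\varphi\cA w,\qquad
\cA w=\Delta w+\big\langle2\nabla\log\varphi-m\alpha^2a(y,0)y,\nabla w\big\rangle.
\end{equation}
Set
$$T=r^{1+\eta},\qquad\widetilde T=r^{1+2\alpha/3},\qquad Z=r^{1-\kappa/18}.$$
Since $L$ is large, we have $r^{-\eta}\le1/4$ and $4T\le\widetilde T$.
For constants $M_j\ge1$ to be chosen, define
\begin{gather*}
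w_0=r^{-\eta}+\frac{t^2}{T^2},\qquad\widetilde w=r^{-\eta}+\frac{t^2}{\widetilde T^2},\\
w_j=\Big(\frac{d_j}Z\Big)^{9/4}+M_jr^{-\eta}+\frac{t^2}{T^2}\quad\text{for }j\ge1,
\end{gather*}
and
$$\widetilde\Omega=\{0<t\le2\widetilde T\},\qquad\Omega_j=\{t>0,\ w_j\le3\}\quad\text{for }j\ge0.$$
Note that $t\le2T$ in $\Omega_j$.
For $j\ge1$, $\Omega_j$ lies over a thin tube around $\R e_j$, and $w_j$ tends to zero along this line.
The next lemma expresses the decoupling of the tubes. In it, $t$ is only a parameter.

\begin{lemma}\label{lemma-w}
There exist constants $M_j\ge1$ such that
\begin{equation}\label{eq-Aw}
\cA w\le-\frac\eta4r^{-2-\eta}
\end{equation}
holds for $w=\widetilde w$ in $\widetilde\Omega$ and for $w=w_j$ in $\Omega_j$, $j\ge0$, and such that, for $j\ge1$,
\begin{equation}\label{eq-dominant}
\varphi-\varphi_j\le\varphi w_j\quad\text{in }\Omega_j.
\end{equation}
\end{lemma}

\begin{proof}
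{\it Step 1.} We first treat the powers of $r$.
Since $\langle y,\nabla\log r\rangle=1-L^2/r^2$ and $\langle y,\nabla\log d_j\rangle\le1$, we have
$$\langle y,\nabla\log\varphi_0\rangle\ge-\alpha,\qquad
\langle y,\nabla\log\varphi_j\rangle\ge-\alpha-sL^2/r^2.$$
Then, \eqref{eq-phi} and $r\ge L$ yield
$$\langle y,\nabla\log\varphi\rangle\ge-\alpha-sLr^{\kappa s-2}\ge-\alpha-sL^{\kappa s-1}\ge-2\alpha.$$
Since $m\ge6$, we obtain, for $0<p\le3$,
\begin{equation}\label{eq-Ar}
\cA r^{-p}\le-p(m-2-p-4\alpha-m\alpha^2)r^{-p-2}\le-\frac p2r^{-p-2}.
\end{equation}
This applies to $r^{-\eta}$, $T^{-2}$, and $\widetilde T^{-2}$,
and proves \eqref{eq-Aw} for $w_0$ and $\widetilde w$.

{\it Step 2.} Fix $j\ge1$. In this step, $C_j$ and $o(1)$ may depend on $j$ and $L$,
and $o(1)$ refers to $r\to\infty$.
In $\Omega_j$, we have $d_j\le2Z$ and $r^\eta\ge M_j/3$.
By taking $M_j$ large, we may therefore assume that $r$ is as large as we wish.
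Since $Z/r\to0$, we have $d_i\ge r/C_j$ in $\Omega_j$, for all $i\ge1$ with $i\ne j$. Hence,
$$\varphi-\varphi_j+r|\nabla(\varphi-\varphi_j)|\le C_jr^{-\alpha}\le C_jr^{-\kappa s/18}\varphi_j.$$
Since $\kappa s/18>\eta$, this implies \eqref{eq-dominant}. It also implies
$$d_j\nabla\log\varphi=-s\nabla d_j+o(1).$$
Set $v=(d_j/Z)^{9/4}$. By \eqref{eq-power} with $\mu=9/4$, we get
$$\cA v=\frac{9v}{4d_j^2}\Big[k+\Big(\frac14-2s\Big)\Big(1-\frac{\sigma^2}{d_j^2}\Big)+o(1)\Big]
\le\frac{9v}{4d_j^2}\Big[-\frac18+\frac{2k\sigma^2}{d_j^2}\Big],$$
where we used $k+1/4-2s=19/4-k\le-1/4$.
Thus, $\cA v\le0$ if $d_j^2\ge16k\sigma^2$. Otherwise, $d_j$ is comparable to $\sigma$, and
$$\cA v\le C(\sigma/Z)^{9/4}\sigma^{-2}=Cr^{-17\kappa/8-2+2\kappa}=Cr^{-2-2\eta}.$$
Together with \eqref{eq-Ar}, this gives
$\cA w_j\le-\frac\eta2M_jr^{-2-\eta}+Cr^{-2-2\eta}$, and hence \eqref{eq-Aw}.
\end{proof}

\section{Solutions with Prescribed Asymptotic Behaviors}\label{sec-dimension}

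In this section, $g$ is the metric \eqref{eq-metric} associated with the potential $q$
in Section \ref{sec-linear} and with $\tau=r^{1-\alpha/2}$.

We first turn the functions in Lemma \ref{lemma-w} into barriers for the nonlinear equation.
By \eqref{eq-phi} and $\kappa(s+1)\le\alpha/100$, we have
\begin{equation}\label{eq-small}
\varphi\le r^{-\alpha/2},\qquad\widetilde T\varphi\le r^{-\alpha/4}\sigma,\qquad
4T\varphi\le\tau,\qquad6T\varphi\le\widetilde T\varphi_0.
\end{equation}

\begin{lemma}\label{lemma-inner}
Let $c\in[1,2]$ and $j\ge0$. Then,
\begin{align*}
\cH\big(t\varphi(2+\widetilde w)\big)&<0\quad\text{in }\widetilde\Omega,\\
\cH\big(t\varphi(c+w_j)\big)&<0\quad\text{in }\Omega_j,\\
\cH\big(t\varphi(c-w_j)\big)&>0\quad\text{in }\Omega_j\cap\{w_j<c\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $f=t\varphi(c\pm w)$ be any of these functions.
In the corresponding set, $t\le2\widetilde T$, $f>0$, and each term of $w$ is bounded by $4$.
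Hence, for $i=0,1,2$,
$$|\nabla^if|\le Ct\varphi\sigma^{-i},\qquad|\nabla^if_t|\le C\varphi\sigma^{-i},\qquad
|f_{tt}|\le6t\varphi T^{-2}.$$
By \eqref{eq-small}, the quantities $f/r$, $|\nabla f|$, and $|f_t|$ are at most $Cr^{-\alpha/4}$.
We also have
$$1-\theta\le2f_t^2,\qquad G\le qf,\qquad|a(y,f)-a(y,0)|\le Cfr^{-3}.$$
By \eqref{eq-V}, \eqref{eq-N}, and \eqref{eq-drift}, it follows that each of the terms
\begin{gather*}
\cN f,\qquad(1-\theta)\big(\langle\nabla V,\nabla f\rangle-V_z\big),\qquad\langle\nabla P,\nabla f\rangle,\\
\big(a(y,f)-a(y,0)\big)\big(\langle y,\nabla f\rangle-f\big)
\end{gather*}
is bounded in absolute value by $Cr^{-\alpha/4}t\varphi\sigma^{-2}\le Ct\varphi r^{-2-2\eta}$. Therefore,
$$|\cH f-\cL f-G|\le Ct\varphi r^{-2-2\eta}.$$
For the plus sign, we use $G\le qf$, \eqref{eq-ground}, and \eqref{eq-Aw} to get
$$\cH f\le t\varphi\big(\cA w+Cr^{-2-2\eta}\big)<0.$$
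For the minus sign, we have $f\le4T\varphi\le\tau$, and hence $G=qf$ by \eqref{eq-G}. Then,
$$\cH f\ge t\varphi\big(-\cA w-Cr^{-2-2\eta}\big)>0.\qedhere$$
\end{proof}

For $t\ge\widetilde T$, the upper barrier has left the layer, and the linear equation is no longer relevant.
We continue the barrier by
$$\widehat f=4(b+h),\qquad h=\sum_{j=1}^\infty h_j,\qquad h_j=\widetilde T^3t^{-2}\varphi_j.$$

\begin{lemma}\label{lemma-outer}
For $t\ge\widetilde T$, we have $\cH\widehat f<0$.
\end{lemma}

\begin{proof}
Set
$$W=\frac{\alpha b}{\rho^2}+\sum_{j=1}^\infty\frac{h_j}{d_j^2}.$$
Since $\widetilde T^{1/(1+\alpha)}\le r$, we have $\rho\le2rt/\widetilde T$,
and hence $\widetilde T^3t^{-2}r^{-2-\alpha}\le8b\rho^{-2}$.
By \eqref{eq-b} and \eqref{eq-superharmonic} with $p=s+3+\alpha$, we obtain
$$\Delta\widehat f\le-2W+CL^{-1}\widetilde T^3t^{-2}r^{-2-\alpha}\le-W.$$
It suffices to bound each of the other terms in \eqref{eq-H} from above by $C\alpha W$.

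By $h\le\widetilde T\varphi$, \eqref{eq-small}, and $d_j\le2r$, we have
$$h\le4r^2W,\qquad|\nabla h|\le C\min\{\alpha,rW\},\qquad|\nabla^2h|\le CW.$$
Next, $h_t=-2h/t$, $h_{tt}=6h/t^2$, and $r/t\le r^{-2\alpha/3}\le\alpha$.
Together with \eqref{eq-b}, these yield
\begin{gather*}
|\nabla\widehat f|\le C\min\{\alpha,\rho W\},\qquad|\nabla^2\widehat f|\le CW,\\
|\widehat f_t|\le C,\qquad|\nabla\widehat f_t|\le C\Big(\frac\alpha\rho+W\Big),\qquad\widehat f_{tt}\le C\alpha W.
\end{gather*}
Hence, $|\cN\widehat f|\le C\alpha W$ by \eqref{eq-N}.
It remains to consider the terms in \eqref{eq-drift}. By \eqref{eq-support},
$$\alpha^2a|\langle y,\nabla\widehat f\rangle-\widehat f|
\le C\alpha^2\Big(\frac b{\rho^2}+\frac{r|\nabla h|+h}{r^2}\Big)\le C\alpha W.$$
The other two terms vanish unless $\rho\le3r$.
If $\rho\le3r$, then $|\nabla P||\nabla\widehat f|\le Cr^{-\alpha/4}W\le\alpha W$, and
$$G\le2q\tau\le Cr^{-1-\alpha/2+2\kappa},\qquad
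W\ge C^{-1}\alpha\widetilde Tr^{-2-\alpha}=C^{-1}\alpha r^{-1-\alpha/3}.$$
Since $\alpha/2-2\kappa>\alpha/3$, we get $G\le\alpha W$.
\end{proof}

We now solve Dirichlet problems with infinitely many parameters. For $j\ge1$ and $\ell>0$, set
$$\gamma_j(\ell)=\big(\ell e_j,\varphi(\ell e_j)\big)\in\R^n,\qquad\epsilon_j(\ell)=w_j(\ell e_j,2).$$
Since $d_j=\sigma$ on $\R e_j$, we have $\epsilon_j(\ell)\to0$ as $\ell\to\infty$.
We equip the set $[1,2]^\N$ of sequences $c=\{c_j\}_{j\ge1}$ with the product topology.

\begin{prop}\label{prop-family}
For each $R>0$ and $c\in[1,2]^\N$, there exists an admissible solution $u_{c,R}$ in $B_R$
with the following properties.

$\mathrm{(i)}$ The map $c\mapsto u_{c,R}\in C(\overline B_R)$ is continuous.

$\mathrm{(ii)}$ If $L\le\varrho\le R/2$, then $|u_{c,R}(x)|\le\varrho$ for $|x|\le\varrho^{1-\alpha}/32$.

$\mathrm{(iii)}$ If $\gamma_j(\ell)\in B_R$ and $\epsilon_j(\ell)\le1/4$, then
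\begin{equation}\label{eq-limit}
\frac1{c_j+\epsilon_j(\ell)}\le u_{c,R}(\gamma_j(\ell))\le\frac1{c_j-\epsilon_j(\ell)}.
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1. We assemble the barriers.}
Set $\widetilde f=t\varphi(2+\widetilde w)$.
At $t=\widetilde T$, we have $\rho\le\sqrt2r$, and hence $\widehat f\ge\frac72t\varphi>\widetilde f$.
At $t=2\widetilde T$, we have $\widehat f\le4t\varphi<\widetilde f$.
By Lemmas \ref{lemma-inner} and \ref{lemma-outer}, the function
$$f^+=\begin{cases}
\widetilde f&\text{for }0\le t\le\widetilde T,\\
\min\{\widetilde f,\widehat f\}&\text{for }\widetilde T\le t\le2\widetilde T,\\
\widehat f&\text{for }t\ge2\widetilde T
\end{cases}$$
is an upper barrier. For $j\ge1$, define
$$f_j^+=\min\{f^+,\,t\varphi(c_j+w_j)\}\quad\text{in }\Omega_j,\qquad f_j^+=f^+\quad\text{elsewhere}.$$
In $\Omega_j$, we have $t\le\widetilde T/2$, and hence $f^+<3t\varphi$.
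Thus, $f_j^+=f^+$ wherever $w_j\ge2$, and $f_j^+$ is also an upper barrier.
With $c_0=1$, Lemma \ref{lemma-inner} shows that
$$f_j^-=t\varphi(c_j-w_j)_+$$
is a lower barrier, for each $j\ge0$.

{\it Step 2. We choose boundary values compatible with all these barriers.} Set
$$\varphi^c=\sum_{j=0}^\infty c_j\varphi_j.$$
Then, $\varphi\le\varphi^c\le2\varphi$. For $j\ge1$, \eqref{eq-dominant} implies
$$|\varphi^c-c_j\varphi|\le\varphi-\varphi_j\le\varphi w_j\quad\text{in }\Omega_j.$$
For $t\ge\widetilde T$, \eqref{eq-small} implies
$\widehat f\ge4b(y,\widetilde T)\ge\widetilde T\varphi_0\ge3T\varphi^c$. Therefore,
\begin{equation}\label{eq-order}
f_j^+\ge\min\{t,3T\}\varphi^c,\qquad f_j^-\le t\varphi^c,\qquad f_j^-=0\quad\text{for }t\ge2T.
\end{equation}
Fix a smooth, odd, and nondecreasing function $\xi$, with $\xi=0$ on $[-2,2]$ and $\xi=1$ on $[3,\infty)$.
Choose $M>0$, independent of $c$, such that $f^+(y,t)>R$ for $|y|\le R$ and $t\ge M$.
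Let $u_{c,R}$ be the solution in $B_R$ with the admissible boundary value
$$U=Y+M\xi(Y/T),\qquad Y=z/\varphi^c(y).$$
Since $U\in C(\partial B_R)$ depends continuously on $c$, the maximum principle yields (i).

Take $(y,z)\in\partial B_R$ with $z>0$, and apply \eqref{eq-order}.
If $f_j^-(y,t)\ge z$, then $Y\le t\le2T$, and hence $U=Y\le t$.
Now, suppose $f_j^+(y,t)\le z$. If $t\le3T$, then $t\le Y\le U$.
If $t>3T$, then $Y\ge3T$ and $f^+(y,t)=f_j^+(y,t)\le R$, and hence $t\le M\le U$.
By Lemma \ref{lemma-comparison}, $u_{c,R}$ satisfies \eqref{eq-U} for every $f_j^+$
and \eqref{eq-L} for every $f_j^-$, in $B_R\cap\{z>0\}$.

{\it Step 3. We prove (ii) and (iii).}
For $t\le T/2$, we have $w_0\le1/2$, and hence $f_0^-\ge tr^{-\alpha}/2$.
Let $A$ be the value of $r^{-\alpha}/2$ on $\{|y|=\varrho\}$.
Then, $\varrho^{-\alpha}/4\le A\le A_0$.
If $|y|=\varrho$ and $0<z\le2A\varrho$, then $t=z/A$ satisfies $t\le2\varrho\le T/2$ and $f_0^-(y,t)\ge z$.
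Hence, $u_{c,R}(y,z)\le z/A$, and Lemma \ref{lemma-propagation} yields (ii).

Last, take $(y,z)=\gamma_j(\ell)$ as in (iii). Then, $z=\varphi(y)$ and $w_j(y,t)\le\epsilon_j(\ell)$ for $t\le2$. Hence,
$$f_j^+\Big(y,\frac1{c_j+\epsilon_j(\ell)}\Big)\le z\le f_j^-\Big(y,\frac1{c_j-\epsilon_j(\ell)}\Big).$$
By \eqref{eq-U} and \eqref{eq-L}, we obtain \eqref{eq-limit}.
\end{proof}

A continuous map can raise the topological dimension. For this reason,
Theorem \ref{thrm-dimension}(ii) does not follow formally from Theorem \ref{thrm-dimension}(i).
We will use the continuity in Proposition \ref{prop-family}(i).

\begin{proof}[Proof of Theorem \ref{thrm-dimension}]
By Lemma \ref{lemma-q}, we have $r^2q\le Cr^{2\kappa}$.
For $\alpha$ small, Proposition \ref{prop-metric} gives all the assertions on $g$.

We extend $u_{c,R}$ to a continuous function on $\R^n$ which is constant along the rays outside $B_R$.
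Let $\cK$ be the set of all limits in $C(\R^n)$ of sequences $u_{c^i,R_i}$,
with $c^i\in[1,2]^\N$ and $R_i\to\infty$.
By Proposition \ref{prop-family}(ii), every such sequence has a convergent subsequence,
and $\cK$ consists of entire solutions with
$$|u(x)|\le\max\big\{L,(32|x|)^{1/(1-\alpha)}\big\}.$$
The set $\cK$ is closed, and hence compact.
By \eqref{eq-curvature}, its elements have growth order at most $(1-\alpha)^{-1}(1-\alpha^2)^{-1}$
with respect to $|x|_g$, with a uniform constant. This order is less than $1+\epsilon$ for $\alpha$ small.

To prove (i), set $c_j=1/a_j$ and let $u\in\cK$ be a limit of $u_{c,R}$ along a sequence $R\to\infty$.
Then, $u$ satisfies \eqref{eq-limit}, and hence $u(\gamma_j(\ell))\to a_j$.

To prove (ii), suppose $\dim\cK<N$ for some integer $N$.
For $1\le j\le N$, fix a point $x_j=\gamma_j(\ell_j)$ with $\epsilon_j(\ell_j)\le1/4$, and define
$$\pi(u)=\Big(\frac1{u(x_1)},\cdots,\frac1{u(x_N)}\Big).$$
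By \eqref{eq-limit}, $\pi$ is defined and continuous in a neighborhood of $\cK$.
We use the maximum norm on $\R^N$, and denote by $c^*$ the center of the cube $I=[1,2]^N$.
For a continuous map from a compact metric space of dimension less than $N$ to $\R^N$,
any given value can be omitted after an arbitrarily small uniform perturbation;
see \cite[Theorem VI 1]{HW}. Hence, there is a continuous map $\pi':\cK\to\R^N$ with
\begin{equation}\label{eq-omit}
\pi'\ne c^*,\qquad|\pi'-\pi|<1/4.
\end{equation}
By the Tietze theorem, $\pi'$ extends continuously to $C(\R^n)$.
Then, \eqref{eq-omit} holds in a neighborhood of $\cK$.
By the definition of $\cK$, this neighborhood contains $u_{c,R}$ for all $c$, if $R$ is large.
Fix such an $R$, with $x_1,\cdots,x_N\in B_R$, and regard $I$ as a subset of $[1,2]^\N$ by setting $c_j=1$ for $j>N$.
By \eqref{eq-limit} and \eqref{eq-omit}, we have $|\pi'(u_{c,R})-c|<1/2$ for any $c\in I$. Therefore,
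$$c\mapsto c^*+c-\pi'(u_{c,R})$$
is a continuous map of $I$ into itself. By the Brouwer theorem, it has a fixed point $c$.
Then, $\pi'(u_{c,R})=c^*$, which contradicts \eqref{eq-omit}.
\end{proof}

\end{document}
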